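# Tight Bounds for the Tutte Polynomial on Planar and Nearly Planar Graphs Parameterized by Treewidth and Cutwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal exponential dependence on treewidth, pathwidth and cutwidth of evaluating the Tutte polynomial $T(G;x,y)$ on graphs that become planar after deleting $s$ vertices. The result holds for every fixed $s\ge 0$ and every algebraic point. Each point is either computable in polynomial time or has an explicit base $b$ such that

- $T(G;x,y)$ can be computed in time $b^{\mathrm{tw}}n^{O(1)}$, but not in time $(b-\epsilon)^{\mathrm{pw}}n^{O(1)}$ under the Strong Exponential Time Hypothesis (SETH);
- the optimal base for the cutwidth of the planar part is $b$ if $x\neq0$, and $b-1$ if $x=0$.

This refines the classification of integer points by Mannens and Nederlof. The base is $s+4$ at most points, and it can be irrational. For counting forests we improve their running time $64^{\mathrm{tw}}$ to $4^{\mathrm{tw}}$ on every proper minor-closed class, and show that this is optimal already on planar graphs.

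## 1 Introduction

The Tutte polynomial encodes the numbers of colourings, flows, forests and connected spanning subgraphs of a graph, as well as the partition function of the Potts model. Its complexity depends mainly on
$$q=(x-1)(y-1).$$
Jaeger, Vertigan and Welsh [11] proved that evaluation is #P-hard except at the *special* points, where it takes polynomial time. These are the points with $q=1$ and
$$(1,1),\ (-1,-1),\ (0,-1),\ (-1,0),\ (i,-i),\ (-i,i),\ (\eta,\eta^2),\ (\eta^2,\eta),\qquad \eta=e^{2\pi i/3}.$$
On planar graphs the only further tractable points are those with $q=2$ [19].

Mannens and Nederlof [12], building on [4, 9], classified the non-special integer points by width. Up to polynomial factors, they proved the following.

1. If $q<0$ or $x=1$, time $\mathrm{tw}^{O(\mathrm{tw})}$ suffices, and ETH excludes $\mathrm{ctw}^{o(\mathrm{ctw})}$.
2. If $y=1$, time $4^{\mathrm{pw}}$ or $64^{\mathrm{tw}}$ suffices, and ETH excludes $2^{o(\mathrm{ctw})}$.
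3. If $q\ge2$, time $q^{\mathrm{tw}}$ suffices. SETH excludes $(q-\epsilon)^{\mathrm{pw}}$, and for $x\ne0$ also $(q-\epsilon)^{\mathrm{ctw}}$.

They ask about non-integer points, and they suspect that $4$ is the right base for forests.

Many graphs of interest here, such as two-dimensional lattices and graphs of knot diagrams, are planar. An external field adds one vertex to such a graph. It is well known that non-crossing partitions lead to single-exponential algorithms on planar graphs [2, 16, 17]. To our knowledge, the optimal bases were not known.

### 1.1 Our contributions

Put $\beta(z)=4\cos^2(\pi/r)$ if $z=4\cos^2(\pi l/r)$ for coprime integers $l$ and $r\ge3$. Put $\beta(z)=4$ for all other $z\in\mathbb C$. Thus $\beta(z)=z$ for $z=1,2,3,4$, and $\beta(0)=4$. Define
$$
b_s(x,y)=\begin{cases}
4&\text{if } y=1,\\
\min(q,\,s+4)&\text{if } q \text{ is a positive integer},\\
s+\beta(q-s)&\text{otherwise.}
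\end{cases}
$$

**Theorem 1.1.** *Fix $s\ge0$ and a non-special algebraic point $(x,y)$, with $q\neq2$ if $s=0$. Let $b=b_s(x,y)$ and $\epsilon>0$. The input is a graph $G$, a set $S$ of at most $s$ vertices such that $G-S$ is planar, and a tree, path or cut decomposition of $G-S$ of width $\mathrm{tw}$, $\mathrm{pw}$ or $\mathrm{ctw}$. Up to polynomial factors, the following hold.*

1. *$T(G;x,y)$ can be computed in time $b^{\mathrm{tw}}$, and not in time $(b-\epsilon)^{\mathrm{pw}}$ under SETH.*
2. *If $x\ne0$, it cannot be computed in time $(b-\epsilon)^{\mathrm{ctw}}$ under SETH.*
3. *If $x=0$, it can be computed in time $(b-1)^{\mathrm{ctw}}$, and not in time $(b-1-\epsilon)^{\mathrm{ctw}}$ under SETH.*

The excluded cases take polynomial time, so the classification is complete. We call the vertices of $S$ *apices*. For treewidth and pathwidth it makes no difference whether we measure $G$ or $G-S$. For cutwidth it does, because apices may have large degree.

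**Theorem 1.2.** *For every fixed graph $H$ and algebraic $x$, the value $T(G;x,1)$ of an $H$-minor-free graph with a given tree decomposition can be computed in time $4^{\mathrm{tw}}n^{O(1)}$.*

If $H$ is not planar and $x\ne1$, Theorem 1.1 shows that this is optimal.

These results sharpen each of the three cases of [12].

- In Case 1 the optimal base is $s+4$. So a superexponential dependence on the width requires more than any fixed number of apices.
- In Case 2 the base $64$ drops to $4$ as soon as some minor is excluded. The suspected lower bound $(4-\epsilon)^{\mathrm{ctw}}$ for forests holds even on planar graphs.
- In Case 3, for $q\geq 3$, the pathwidth lower bound holds with only $\max(q-4,0)$ apices, and it fails with fewer.

New bases appear at non-integer points. For instance, let $\varphi$ be the golden ratio. The flow polynomial of a planar graph at $\varphi^2$ has optimal base $\varphi^2$ for treewidth and $\varphi$ for cutwidth.

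We do not obtain time $4^{\mathrm{tw}}$ for forests in unrestricted graphs; see Section 7.

**Techniques.** For the lower bounds we show that a single hard point can simulate every linear combination of planar gadgets, at an additive cost in the width. Related density results underlie the quantum hardness of the Tutte polynomial [1]. Our proof is elementary and includes $q=0$ and apices. The rank of a gluing matrix then tells us how many bits a bundle of edges can carry, and a grid reduction in the style of [4] finishes the proof.

For the algorithms we arrange that every join combines connected regions of a surface. Such decompositions go back to Seymour and Thomas [18], and they are related to treewidth in [13, 21]. Lemma 5.1 is the variant we need. We combine it with the fermionic formula for forests [3] and with Pasquier's height model [15], which we extend to apices.

### 1.2 Organization

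Section 2 gives the preliminaries. Section 3 proves the simulation result, and Section 4 derives all lower bounds. The algorithms are in Section 5 for $y=1$ and in Section 6 for $y\ne1$.

## 2 Preliminaries

Graphs may have loops and parallel edges, and $n$ is the number of vertices plus edges. All numbers we compute lie in $\mathbb Q(x,y)$ and have polynomial bit length. SETH implies that the satisfying assignments of a CNF formula with $\nu$ variables cannot be counted in time $(2-\epsilon)^\nu$ times a polynomial.

We use the standard notions of tree and path decomposition. A cut decomposition is a vertex ordering. Its width is the largest number of edges leaving a prefix. It yields a path decomposition of no larger width.

### 2.1 The Tutte polynomial

Let $k(A)$ be the number of components of $(V,A)$. Then
$$T(G;x,y)=\sum_{A\subseteq E}(x-1)^{k(A)-k(E)}(y-1)^{k(A)+|A|-|V|}.$$
A *network* is a graph in which each edge $e$ has a formal *label* $\alpha_eJ+\gamma_eI$. Its value is
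$$Z=\sum_{A\subseteq E}q^{k(A)-1}\prod_{e\in A}\gamma_e\prod_{e\notin A}\alpha_e. \tag{1}$$
When $y=1$ we instead sum only over forests $A$ and omit the power of $q$. An edge labelled $J$ is in effect deleted, and an edge labelled $I$ is contracted. We write $N=J-I$.

The *standard label* is $L_0=J+wI$, where $w=y-1$ if $y\ne1$ and $w=1/(x-1)$ if $y=1$. With standard labels,
$$Z=q^{k(E)-1}w^{|V|-k(E)}\,T(G;x,y),$$
again without the power of $q$ when $y=1$.

If $q$ is a positive integer, expanding the product shows that
$$qZ=\sum_{\sigma:V\to[q]}\ \prod_{e=uv}\bigl(\alpha_e+\gamma_e[\sigma_u=\sigma_v]\bigr).$$
So $J$ is the all-ones matrix, $I$ is the identity, and $N$ forces distinct colours. An identity between rational functions of $q$ can be verified at large integers. We therefore argue with colours for every $q$, provided no denominator vanishes.

Labels in series multiply as matrices, with $J^2=\hat qJ$. Here $\hat q=q$ if $y\neq1$, and $\hat q=1$ if $y=1$. Since $\hat q+w=wx$, the label $L_0$ has an inverse exactly when $x\ne0$. For $y\ne1$, labels in parallel multiply entrywise.

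### 2.2 Heights

Let $z=\delta^2$, and define $\psi_0=0$, $\psi_1=1$ and $\psi_{h+1}=\delta\psi_h-\psi_{h-1}$. Let $r\le\infty$ be the least positive index with $\psi_r=0$. The *height path* of $z$ is the path on the integers $1\le h<r$. For $z=0$ it is a single vertex.

For $\delta=2\cos\vartheta\neq\pm2$ we have $\psi_h=\sin(h\vartheta)/\sin\vartheta$. Hence, for $z\ne0$, every finite subpath has spectral radius at most $\sqrt{\beta(z)}$, and there are $\beta(z)^{t-o(t)}$ closed walks of length $2t$ starting at $1$.

Put $\mu(h)=\psi_h$ for odd $h$ and $\mu(h)=\delta\psi_h$ for even $h$. These are non-zero elements of $\mathbb Q(z)$, with $\mu(1)=1$ and
$$\sum_{h'\sim h}\frac{\mu(h')}{\mu(h)}=\begin{cases}z&h\text{ odd},\\ 1&h\text{ even}.\end{cases} \tag{2}$$

The *regions* of a plane graph are its components and its faces. Under incidence they form a tree, which we root at a face. Let $h$ range over the homomorphisms from this tree to the height path that send the root to $1$. Then
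$$\sum_h\prod_Q\mu(h_Q)^{2-\deg Q}=z^{\#\text{components}}. \tag{3}$$
Indeed, the product equals $\prod_{Q\ne\text{root}}\mu(h_Q)/\mu(h_{\mathrm{parent}(Q)})$, so we can apply (2) from the leaves upwards. The exponent $2-\deg Q$ is the Euler characteristic of $Q$ on the sphere, after thickening the graph.

## 3 Reducing to arbitrary signatures

Fix a non-special algebraic point and a set $S$ of apices. Assume that $S=\emptyset$ if $y=1$, and that $|S|=1$ if $q=2$.

A *gadget* is a network $D$ containing $S$, together with a crossing-free drawing of $D-S$ in a disc that has $m\ge1$ *terminals* on its boundary. Its *signature* is a formal sum over $A\subseteq E(D)$ of the partition that $A$ induces on the terminals and apices. The coefficient is the product of labels in (1), times a factor $q$ for each component without a terminal or apex. For $y=1$ we sum over forests and omit these factors. For $q=2$ we identify signatures that define the same function of the colours.

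Let $\mathcal W_m$ be the linear span of the signatures with $m$ terminals. The value of a network depends linearly on the signature of a gadget inside it. So any element of $\mathcal W_m$, which we also call a signature, can serve as a *node* of a network.

**Theorem 3.1.** *Fix a finite set $\mathcal F$ of signatures over $\mathbb Q(x,y)$. Consider a network of nodes from $\mathcal F$ whose terminals are identified or joined by standard edges. Its value can be computed in polynomial time from evaluations of $T$ at $(x,y)$. Each queried graph is obtained by replacing every node with a gadget $D$, where $D-S$ comes with a cut decomposition of width $O(1)$.*

### 3.1 Varying the labels

The first lemma is the usual stretching and thickening argument [11].

**Lemma 3.2.** *Some series-parallel graph with standard labels acts as a label $L_1$ whose powers are pairwise non-proportional.*

*Proof.* If $x=1$, then $L_0^\ell=w^\ell I+\ell w^{\ell-1}J$, and we take $L_1=L_0$.

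Otherwise, assign to a label $\alpha J+\gamma I$ the number $X=1+\hat q\alpha/\gamma$, which is multiplicative in series. It suffices to reach a finite non-zero $X$ that is not a root of unity. A number field has finitely many roots of unity, so it suffices to reach infinitely many values. If $y=1$, then $\ell$ parallel edges give $X=1+(x-1)/\ell$.

Now let $q\ne0$. The number $Y=1+\gamma/\alpha$ is multiplicative in parallel, and $(X-1)(Y-1)=q$. The standard label has $(X,Y)=(x,y)$. Suppose that only finitely many finite points are reached. Their non-zero $X$-values, together with $1$, form a group of roots of unity of some order $a$. Likewise the $Y$-values give a group of order $a'$.

The map $X\mapsto 1+q/(X-1)$ sends the unit circle to a line. A line contains at most three points of modulus $0$ or $1$. So $a\le4$, and by symmetry $a'\le4$. Up to symmetry there are three cases.

- Let $a=4$. The image $1-q/2$ of $-1$ is the midpoint of the images of $\pm i$, so it is $0$. Hence $q=2$ and $x\in\{0,-1,\pm i\}$.
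- Let $a=3$ and $a'\le3$. The images of $\eta,\eta^2$ are equidistant from $1$, so they are $\eta,\eta^2$ in some order. This forces $q=3$. Then $x\ne0$, as otherwise $y=-2$. So $x\in\{\eta,\eta^2\}$.
- Let $a,a'\le2$. Then $x,y\in\{0,-1\}$.

In each case $(x,y)$ is special, a contradiction. ∎

### 3.2 Realizing signatures

A *shape* is a gadget without labels. It defines a polynomial map from labellings to $\mathcal W_m$. A signature is *realizable* if it lies in the Zariski closure of the image of some shape. Gluing realizable signatures in a planar way gives a realizable signature. We also use the following principle.

> $(*)$ If a polynomial map $\mathbb C^d\to\mathcal W_m$ takes realizable values on a non-empty Zariski-open set, then a single shape realizes the whole closure of its image.

This holds because there are countably many shapes, and countably many proper closed subsets cannot cover such an open set.

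In the next three lemmas we assume $y\ne1$ and $q\ne1,2$, and we use no apices.

**Lemma 3.3.** *Every function of the equality pattern of three terminals is realizable.*

*Proof.* Such a function has five values: $f_0$ when the colours are distinct, $f_{12},f_{13},f_{23}$ when exactly one pair agrees, and $f_{123}$ when all agree. Add the three edges between the terminals. Their labels act transitively on the vectors with non-zero entries and a given value of
$$\frac{f_0^2f_{123}}{f_{12}f_{13}f_{23}}.$$
For a star with three edges labelled $N+uI$, this value is
$$\frac{(q-3+3u)^2(q-1+u^3)}{(q-2+u+u^2)^3}.$$
This function of $u$ is not identically zero and tends to $0$ as $u\to\infty$. So it takes all but finitely many values. Now apply $(*)$. ∎

A *link* is the signature on four terminals that equals $1$ if $[\sigma_1=\sigma_2]=[\sigma_3=\sigma_4]$, and $0$ otherwise. A similar strip of triangles is used for a colouring reduction in [7].

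**Lemma 3.4.** *The link is realizable.*

*Proof.* Take vertices $p_0,\dots,p_6$ and let $a_i=[\sigma_{p_{i-1}}=\sigma_{p_i}]$. Place a three-terminal signature on each of the five consecutive triples, so as to enforce
$$a_1=a_2=a_3\ne a_4=a_5\ne a_6 .$$
These triangles form a strip with boundary $p_0,p_1,p_3,p_5,p_6,p_4,p_2$. The terminals are $p_0,p_1,p_5,p_6$.

The constraints force $a_1=a_6$. For either value of $a_1$, summing over $p_2,p_3,p_4$ leaves the label $N^2=(q-1)I+(q-2)N$ between $p_1$ and $p_5$. Cancel it with an edge $p_1p_5$ labelled $I/(q-1)+N/(q-2)$, drawn around $p_3$. ∎

A *switch* is a plane network of realizable signatures with two ends $u,v$. On each of its two sides it has a *port*, which is a pair of consecutive boundary vertices. The value of a port is $1$ if its two colours agree, and $0$ otherwise. The switch has *type* $(L^0,L^1)$ if summing over its inner vertices, with port values $a$ and $a'$, gives $[a=a']\,L^a(\sigma_u,\sigma_v)$.

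**Lemma 3.5.** *There are switches of all types in a non-empty Zariski-open subset of $\mathbb C^4$.*

*Proof.* A single edge $uv$ labelled $J$, with both ports equal to $\{u,v\}$, has type $(N,I)$.

Next, take two triangles $(u,p,p')$ and $(p,p',v)$, with ports $\{u,p\}$ and $\{u,p'\}$. The first triangle has weight $1$ if all its colours agree, weight $1/(q-2)$ if they are distinct, and weight $0$ otherwise. The second enforces that exactly one of $\sigma_{p'}=\sigma_p$ and $\sigma_p=\sigma_v$ holds. This switch has type $(N,N)$.

Appending an edge in series multiplies both labels of a type by the label of that edge. Since $N^{-1}=J/(q-1)-I$, we obtain every type $(L,L)$. Placing two switches in parallel and linking their facing ports multiplies their types entrywise.

We can therefore apply the following maps to both labels of a type at once. In the basis $(I,N)$, parallel composition gives every diagonal matrix. Series composition with $uI+N$ gives
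$$\begin{pmatrix}u&q-1\\ 1&u+q-2\end{pmatrix}.$$
The cross ratio $u(u+q-2)/(q-1)$ of this matrix takes every value. So every matrix with four non-zero entries is a product of a diagonal matrix, a matrix of this form, and another diagonal matrix. Apply these products to the type $(N,I)$. ∎

**Lemma 3.6.** *In all cases of this section, some shape has a Zariski-dense image in $\mathcal W_m$.*

*Proof.* By $(*)$ it suffices to realize every element of $\mathcal W_m$.

*The case $y\ne1$, $q\ne2$.* Take one shape with two labellings that agree on the edges at apices. We claim that the sum of their signatures is realizable.

Draw a simple curve that crosses every edge of the planar part. After subdividing edges, with label $I$ on the extra pieces, it crosses each edge exactly once. Replace each edge by a switch whose type is its pair of labels, and link consecutive switches along the curve. All ports now have a common value, and summing over it gives the required sum. This works for generic labels by Lemma 3.5, and hence for all labels by $(*)$.

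Any two gadgets $D_0,D_1$ can be written as two such labellings of one shape.

1. Subdivide the edges at apices, so that each has label $I$ and leads to its own new vertex in the disc.
2. Overlay the two drawings and put a vertex at each crossing. Add edges to make the planar part connected.
3. In labelling $a$, give one piece of each edge of $D_a$ its original label and the other pieces label $I$. All edges at apices keep label $I$.
4. Attach the remaining vertices to $D_a$ by pendant trees of $I$-edges. Label all other edges $J$.

Labelling $a$ then has the signature of $D_a$. By the claim and $(*)$, realizable signatures are closed under addition. They are also closed under scaling, so they fill $\mathcal W_m$.

*The case $y=1$.* Take a dense shape for the model (1) with $q=0$ and no apices. We may assume that it is connected. Form its dual in the disc, with a terminal in each boundary arc, and exchange $\alpha_e$ with $\gamma_e$.

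Every component of an edge set contains a terminal exactly when the duals of the other edges form a forest. The two non-crossing partitions obtained in this way are Kreweras complements of each other, and this complementation is a bijection. So the dual shape is dense for forests.

*The case $q=2$.* By symmetry, let the colours be $0,1$ and let the apex have colour $0$. Edges to the apex give arbitrary unary weights. Put
$$Q=\sigma_1\sigma_2-2(\sigma_1+\sigma_2)\sigma_3+3\sigma_3 .$$
For $t\neq0$, the weight $t^{2Q}$ is a product of unary weights and labels on a triangle. As $t\to0$, it tends to the indicator of $\sigma_3=\sigma_1\wedge\sigma_2$. The label $N$ gives negation.

Crossings in a Boolean circuit can be replaced by planar circuits of these gates [14]. Compute the indicator of each assignment to the terminals, and give it the desired value as a unary weight. ∎

### 3.3 Proof of Theorem 3.1

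Suppose that the network has $\ell$ nodes. Its value is a polynomial $\Phi$ of degree at most $\ell$ in the boundedly many coordinates of the members of $\mathcal F$. Replace each member by a dense shape with its own variable labels. The value becomes $\Phi\circ\phi$, where $\phi$ is a fixed polynomial map with dense image.

This polynomial has boundedly many variables. In each pair $(\alpha_e,\gamma_e)$ it is homogeneous of known degree at most $\ell$. So we can interpolate it by letting each label range over $L_1,L_1^2,\dots,L_1^{\ell+1}$. These labels are chains of a fixed graph with standard labels, so the resulting gadgets have bounded cutwidth.

By density, the linear map $\Phi\mapsto\Phi\circ\phi$ is injective. We recover $\Phi$ by solving a linear system of polynomial size, and evaluate it at $\mathcal F$. ∎

## 4 Lower bounds

We now prove the lower bounds of Theorem 1.1. We use $|S|=s'\le s$ apices, where

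- $s'=0$ if $y=1$;
- $s'=1$ if $q=2$;
- $s'=\min(s,\max(q-4,0))$ if $q\ge3$ is an integer;
- $s'=s$ otherwise.

Put $z=q-s'$. Then $b=s'+\beta(z)$, and $z\ne0$ whenever $s'\ge1$.

### 4.1 Rank bound

Let $K$ be the clique on $S$ with labels $N$. Its value $Z(K)=(q-1)\cdots(q-s'+1)$ is non-zero. We read it as $1$ if $s'\le1$. If $s'\ge1$, symmetry of the colours gives
$$\frac{Z(G_1\cup G_2\cup K)}{Z(K)}=\frac{Z(G_1\cup K)}{Z(K)}\cdot\frac{Z(G_2\cup K)}{Z(K)} \tag{4}$$
for networks $G_1,G_2$ that share only $S$.

For $f,g\in\mathcal W_m$ and a label $L$, place $f$ and $g$ face to face and join opposite terminals by $m$ edges labelled $L$. Add $K$. Let $\langle f,g\rangle_L$ be the resulting value divided by $Z(K)$. Let $\rho_m$ and $\rho'_m$ be the ranks of this bilinear form for $L=I$ and $L=L_0$, respectively.

**Lemma 4.1.** *We have $\rho_m\ge b^{m-o(m)}$. If $x\ne0$, then $\rho'_m\ge\rho_m$. If $x=0$, then $\limsup_m(\rho'_m)^{1/m}\ge b-1$.*

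*Proof.* We first bound the ranks of some matrices indexed by non-crossing partitions $\pi,\pi'$ of $t$ points.

*Let $z\ne0$.* Consider the matrix with entries $z^{|\pi\vee\pi'|}$. Put the points on the equator of a sphere. Draw a thickened forest for $\pi$ in the north and one for $\pi'$ in the south. Each forest cuts its hemisphere into discs, and the equator is cut into $2t$ arcs.

Apply (3), rooted at the face containing the arc between points $t$ and $1$. A homomorphism is the same as a closed walk $h$ of length $2t$ from height $1$, read along the arcs, that is constant on each disc. Euler characteristics are additive, so
$$z^{|\pi\vee\pi'|}=\sum_h U(\pi,h)\,d(h)\,U(\pi',h).$$
Here $d(h)=\prod_{\text{arcs}}\mu(h)^{-1}$. The entry $U(\pi,h)$ is the product of $\mu(h)$ over the discs of $\pi$ if $h$ is constant on each disc, and $0$ otherwise.

The discs of $\pi$ form a rooted tree. Let $h_\pi$ be the walk given by depth plus one. The map $\pi\mapsto h_\pi$ is the standard bijection onto Dyck paths. Moreover, $U(\pi,h)\ne0$ implies $h\le h_\pi$ pointwise, and $U(\pi,h_\pi)\neq0$ if $h_\pi$ stays in the height path. So the columns of $U$ are independent. The rank of our matrix is therefore the number of walks, which is $\beta(z)^{t-o(t)}$.

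*Let $z=0$*, so that $s'=0$. The entry $\langle\pi,\pi'\rangle_I$ indicates whether the union of the two forests is connected (if $x=1$) or acyclic (if $y=1$). Let
$$\ell(\pi,\pi')=2|\pi\vee\pi'|+t-|\pi|-|\pi'|$$
be the number of boundary curves of the thickened union. The meander determinant formula [6] states that, as polynomials in $\delta$,
$$\det\bigl(\delta^{\ell(\pi,\pi')}\bigr)=\prod_{i=1}^t\psi_{i+1}^{\,a_i},\qquad a_i=\binom{2t}{t-i}-2\binom{2t}{t-i-1}+\binom{2t}{t-i-2}.$$
The polynomial $\psi_{i+1}$ has a simple zero at $\delta=0$ for odd $i$, and no zero there for even $i$. Also $\sum_{i\text{ odd}}a_i=\binom{2t}{t}-\binom{2t}{t-1}$, which is the order of the matrix. Dividing every row by $\delta$ and setting $\delta=0$ shows that the matrix $[\ell(\pi,\pi')=1]$ is non-singular.

Now $\ell=1$ means that the union is a tree, which requires $|\pi|+|\pi'|=t+1$. Our two indicator matrices agree with $[\ell=1]$ when this equality holds. The connectivity matrix vanishes when the sum is larger, and the acyclicity matrix vanishes when it is smaller. Both are thus block triangular and non-singular, of rank $4^{t-o(t)}$.

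This proves the bound on $\rho_m$ for $s'=0$.

*Let $s'\ge1$.* Choose a map $\lambda:[m]\to S\cup\{\ast\}$ and a non-crossing partition $\pi$ of $\lambda^{-1}(\ast)$. Join each terminal $i$ with $\lambda(i)\in S$ to $\lambda(i)$ by an $I$-edge. Join the other terminals to all apices by $N$-edges, and connect them according to $\pi$. Pairing this gadget with the mirror image of another one gives $[\lambda=\lambda']\,z^{|\pi\vee\pi'|}$. Hence
$$\rho_m\ge\sum_t\binom mt(s')^{m-t}\beta(z)^{t-o(t)}=b^{m-o(m)}.$$

Finally we consider $\rho'_m$. If $x\ne0$, attaching $L_0^{-1}$ to each terminal of $f$ gives $\rho'_m\ge\rho_m$. If $x=0$, expand $I=(L_0-J)/w$ on each of the $m$ joining edges. A term with $t$ standard edges has rank at most $\rho'_t$, where $\rho'_0=1$. So $\rho_m\le\sum_t\binom mt\rho'_t$. If $\rho'_t=O(c^t)$, this gives $b\le c+1$. ∎

### 4.2 The reduction

Use $L=I$ for the pathwidth bound and $L=L_0$ for the cutwidth bounds. Suppose that some algorithm has a base $c>1$ smaller than the one claimed. By Lemma 4.1, there are constants $m,\ell$ with $c^m<2^\ell$ such that the form has rank at least $2^\ell$. Choose $f_a,g_a\in\mathcal W_m$ for $a\in\{0,1\}^\ell$ with
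$$\langle f_a,g_{a'}\rangle_L=[a=a'].$$

Take a CNF formula with $\nu$ variables and at least two clauses, where we may assume that $\ell$ divides $\nu$. Form a grid with one row for each group of $\ell$ variables and one column for each clause. Its edges take values in $\{0,1\}^\ell$.

Horizontal edges carry the assignment of their row. A vertical edge carries one of two fixed values, recording whether the clause is satisfied by the rows above it. Each grid vertex has a $0/1$ function $F$ that checks these rules. In the last row it also checks that the clause is satisfied. The sum over all edge values of the product of these functions is the number of satisfying assignments. Only boundedly many different functions occur.

Replace each grid edge by $m$ edges labelled $L$. Replace a grid vertex of degree $d$ by the signature
$$\sum_{a_1,\dots,a_d}F(a_1,\dots,a_d)\;h_{a_1}\cdots h_{a_d}\ \in\ \mathcal W_{dm}.$$
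The factors are drawn side by side and share $S$. We use $h=f$ at one end of each grid edge and $h=g$ at the other. We also include $K$ in each node; repeating an $N$-edge has no effect.

Expanding all the sums gives networks that consist of one closed pair $f_a,g_{a'}$ for each grid edge.

- If $s'\ge1$, then by (4) the total value is $Z(K)$ times the number of satisfying assignments.
- If $s'=0$, we first connect the pairs. Call two grid edges adjacent if they are consecutive around a grid vertex, and choose a spanning tree of this relation. For each tree edge, add an $I$-edge between the two neighbouring terminals inside the corresponding node. These edges are bridges, and $Z$ is multiplicative across an $I$-bridge. So the total value is the number of satisfying assignments.

If $L=I$, contract the joining edges. Now apply Theorem 3.1. Every queried graph is planar after deleting $S$. Ordering the grid column by column cuts at most $\nu/\ell+1$ grid edges at a time. This gives pathwidth (for $L=I$) or cutwidth (for $L=L_0$) at most $m\nu/\ell+O(1)$.

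We can thus count satisfying assignments in time $(c^{m/\ell})^\nu$ times a polynomial. Since $c^{m/\ell}<2$, this contradicts SETH. ∎

## 5 Counting forests

This section proves Theorem 1.2 and the case $x=0$, $y=1$ of Theorem 1.1. A graph with $s$ apices has no $K_{s+5}$ minor, so this covers all upper bounds for $y=1$. The point $(1,1)$ is special, so we assume $x\neq1$.

### 5.1 Merging connected regions

Let $P$ be a connected graph without loops or bridges, cellularly embedded in a surface of Euler genus $g$. A *corner* is an angle between two consecutive edges at a vertex.

The corners are the edges of two dual graphs. In the *medial graph* $M$, a corner joins its two edges. In the *radial graph* $R$, it joins its vertex to its face. Given a partition of $E(P)$, its *border* is the subgraph of $R$ formed by the corners whose two edges lie in different classes.

**Lemma 5.1.** *Given a tree decomposition of $P$, we can in polynomial time merge the single edges of $P$, two parts at a time, into one part with the following properties. Whenever $X$ and $Y$ are merged, the border $\Theta$ of the three classes $X$, $Y$ and $E(P)\setminus(X\cup Y)$ satisfies:*

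1. *the vertices of $P$ on $\Theta$ lie in one bag;*
2. *$\Theta$ has at most three faces and minimum degree at least $2$, and $\sum_{u\in\Theta}(\deg_\Theta u-2)\le 2+2g$.*

*Proof.* Call two corners *compatible* if their vertices lie in a common bag. The compatibility graph is an intersection graph of subtrees. So it is chordal, and the vertices of any clique of corners lie in one bag.

Let $\partial X$ be the set of corners with exactly one edge in $X$. We maintain that, for every part $X$, both $X$ and its complement are connected in $M$, and $\partial X$ is a clique. This holds initially, since $P$ has no loops or bridges.

Let $M'$ be $M$ with the current parts contracted. Call two adjacent parts $X,Y$ a *good pair* if $\partial X\cup\partial Y$ is a clique. The ends of a corner that is simplicial among the edges of $M'$ form a good pair. We claim that deleting some good pair does not disconnect $M'$.

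Suppose otherwise. Choose a good pair $X,Y$ and a component $C$ of $M'-X-Y$ with $|C|$ minimum.

First let $C$ be a single part $X'$, adjacent to $X$, say. Then $\partial X'\subseteq\partial X\cup\partial Y$, so $X,X'$ is a good pair. The graph $M'-X$ is connected, and the only neighbour of $X'$ in it is $Y$. So $M'-X-X'$ is connected, a contradiction.

Now let $|C|\ge2$, and consider the edges of $M'$ with an end in $C$. Those that leave $C$ form a clique. By Dirac's lemma on chordal graphs, there is a simplicial one outside this clique. Its ends form a good pair inside $C$. The graph $M'-C$ is connected, so deleting this pair leaves a component smaller than $C$. This is again a contradiction.

We find the claimed pair by trying all pairs, and merge it. The invariant is preserved, and Property 1 holds because $\Theta=\partial X\cup\partial Y$.

Each of the three classes is connected in $M$ or empty, so $\Theta$ has at most three faces. Euler's inequality gives $|E(\Theta)|-|V(\Theta)|\le1+g$. Finally, if the class changes around a vertex or face, it changes at least twice. ∎

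We can always remove bridges by doubling every edge. The new edges will not affect the quantity being computed.

### 5.2 The fermionic formula

Delete all loops. For each vertex $v$ take anticommuting generators $\theta_v,\bar\theta_v$, and put $\tau_v=\bar\theta_v\theta_v$. Let $\int_v$ extract the coefficient of $\tau_v$. Caracciolo et al. [3] proved that
$$\sum_{A\text{ forest}}w^{|A|}=\int_V\ \prod_v(1+\tau_v)\prod_{uv\in E}(1+wf_{uv}), \tag{5}$$
where $f_{uv}=\tau_u+\tau_v-\bar\theta_u\theta_v-\bar\theta_v\theta_u-\tau_u\tau_v$.

All factors are even, so they commute. We may integrate out $v$ once all factors involving $v$ have been multiplied. An element involving $\ell$ vertices has $4^\ell$ coefficients.

Suppose we multiply two elements that together involve $\ell$ vertices. We keep $\ell'$ of their common vertices and integrate out the other common vertices. Only four pairs of local monomials contribute at each vertex, except at the kept common vertices, where nine do. So the number of operations is at most
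$$4^\ell\,3^{\ell'}\ \text{ times a polynomial}. \tag{6}$$

**Cutwidth at $x=0$.** Here $w=-1$, and
$$1-f_{uv}=(1-\tau_u)(1-\tau_v)+\bar\theta_u\theta_v+\bar\theta_v\theta_u$$
has only three terms. Integrate out the vertices of $G-S$ in the given order. After each prefix, the result is a linear combination of products with one factor $1-\tau_v$, $\theta_v$ or $\bar\theta_v$ for each edge $uv$ leaving the prefix in $G-S$. The coefficients involve only $S$.

To process the next vertex $v$, multiply out the factors of its incoming edges, then multiply by its other factors one at a time, and integrate. We store $O(3^{\mathrm{ctw}})$ numbers throughout. This proves Item 3 of Theorem 1.1 for $y=1$.

### 5.3 Proof of Theorem 1.2

We use the graph minor structure theorem in the form of [5, Theorem 4]. For some $\kappa$ depending only on $H$, the graph $G$ has a rooted tree decomposition $(V_t)$ with the following properties.

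- Each $V_t$ contains a set $S_t$ of at most $\kappa$ vertices, which includes the intersection of $V_t$ with its parent bag.
- The torso at $t$, minus $S_t$, is the union of a graph $G_t$ embedded in a surface of Euler genus at most $\kappa$ and at most $\kappa$ disjoint vortices.
- A vortex has a path decomposition $X_1,\dots,X_p$ of width at most $\kappa$. It meets $G_t$ exactly in vertices $v_i\in X_i$, which lie in this order around an empty disc. These discs have disjoint interiors.
- For each child $t'$, the set $(V_t\cap V_{t'})\setminus S_t$ lies in a bag of a vortex, or in a vertex, edge or facial triangle of $G_t$.

The proof in [5] is a recursion on the local structure theorem, for which polynomial-time algorithms are given in [8, 10]. So the decomposition can be found in polynomial time. Below, constants depend on $H$.

**The recursion.** Consider the vertices that occur in the subtree at $t$ but not in its parent bag. For each component $C$ of the graph they induce, let $F_C$ be the integral over $C$ of all factors of (5) that involve $C$. It involves only the at most $\kappa$ neighbours of $C$.

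We compute these elements bottom-up. At the root, their product is (5). The element $F_C$ is the integral over $C\cap V_t$ of some original factors inside $V_t$ and some elements $F_{C'}$ from the children. Apart from $S_t$, each of these factors lives on a vortex bag, or on a vertex, edge or facial triangle of $G_t$. Multiply together the factors that live on the same set.

**An embedded graph.** We build a graph $P$ from the vertices of $G_t$, and place the factors on its edges.

- For each vortex, add a *hub* adjacent to $v_1,\dots,v_p$ in this order. The edge to $v_i$ carries the factors assigned to $X_i$.
- For each other factor on two vertices, add an edge between them that carries it.
- For each other factor $F$ on three vertices $a_1,a_2,a_3$, add a *centre* adjacent to all three. Introduce generators for copies $a'_1,a'_2,a'_3$. The edge to $a_i$ carries $(\bar\theta_{a'_i}-\bar\theta_{a_i})(\theta_{a'_i}-\theta_{a_i})$. Integrating these three elements against $F(a'_1,a'_2,a'_3)$ gives $F(a_1,a_2,a_3)$. We hold $F(a'_1,a'_2,a'_3)$ back for now.
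- A factor on one vertex goes on an incident edge, or is integrated at once if there is none. Factors involving only $S_t$ are multiplied in at the end.

The graph $P$ has bounded Euler genus. At most $\kappa$ centres share a face with a hub, and these need only boundedly many extra handles.

Without its hubs, $P$ is a minor of $G$, since its centres and new edges come from connected sets $C'$. So the given tree decomposition of $G$ yields one of $P$ of width $\mathrm{tw}+O(1)$. The components of $P$ interact only through $S_t$, so we treat them separately. Double all edges, put the factor $1$ on the new edges, and pass to a cellular embedding with the same rotations.

**The merges.** Follow Lemma 5.1. For each part, store the product of its factors. In this product, integrate out every vertex of $C\setminus S_t$ and every copy that occurs in no other factor. Multiply in a held-back factor right after the first merge that unites two of the three original edges at its centre. Until then, count it as belonging to the third class.

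In a merge, a vertex outside $S_t$ contributes to $\ell$ in (6) only if it occurs in at least two classes. It contributes to $\ell'$ only if it occurs in all three. We count such vertices using the border $\Theta$.

- A vertex of $G_t$ outside the vortices occurs in two classes only if it lies on $\Theta$. It occurs in three only if it has degree at least $3$ there.
- A vortex vertex occurs within an interval of edges at its hub. Hubs have bounded degree in $\Theta$, and vortex bags have bounded size. So only $O(1)$ of these intervals meet two classes. Any other vortex vertex occurs in just one class, unless it is some $v_i$, in which case the first item applies to it.
- Consider a centre in the merge after which its factor is multiplied in. Its three original edges lie in three different classes, so it has degree at least $3$ in $\Theta$. There are $O(1)$ such centres. In every other merge, at most one of its copies occurs in more than one class. That copy occurs in exactly two classes, and the centre then lies on $\Theta$.

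By Lemma 5.1, $\ell\le\mathrm{tw}+O(1)$ and $\ell'=O(1)$. So each merge takes time $4^{\mathrm{tw}}n^{O(1)}$, including the multiplication by held-back factors. Finally, integrate over $S_t\cap C$. There are polynomially many merges in total. ∎

## 6 The other points

We now prove the upper bounds of Theorem 1.1 for $y\ne1$. Each loop contributes a factor $y$, so we assume there are none. We first let $q\ne0$.

### 6.1 A height model with apices

Group the colourings by the partition $\Pi$ they induce on $S$, and write $j=|\Pi|$. Let $e(\Pi)$ be the number of edges inside blocks. For a block $B$, let $\phi_v(B)$ be $y$ raised to the number of edges between $v$ and $B$. Then
$$qZ(G)=\sum_\Pi q(q-1)\cdots(q-j+1)\;y^{e(\Pi)}\,Z_\Pi,$$
where
$$Z_\Pi=\sum_{A\subseteq E(G-S)}w^{|A|}\prod_{C}\Bigl(q-j+\sum_{B\in\Pi}\prod_{v\in C}\phi_v(B)\Bigr)$$
and $C$ ranges over the components of $(V\setminus S,A)$.

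Fix $\Pi$ with a non-zero coefficient. Since $Z_\Pi$ is multiplicative over the components of $G-S$, we may replace $G-S$ by one component $P$. We embed $P$ in the plane, and assume that it has an edge.

Let $\Gamma$ be the height path of $q-j$, with a leaf $(h,B)$ attached to every odd $h$ for every $B\in\Pi$. The odd heights are the *face states*. The even heights and the leaves are the *vertex states*. Put $\mu(h,B)=\mu(h)$ and $\phi_v(h,B)=\phi_v(B)$, and put $\phi_v(h)=1$ for even $h$.

**Lemma 6.1.** *Let $h$ range over the homomorphisms from the radial graph $R$ of $P$ to $\Gamma$ that send the outer face to $1$. Then*
$$Z_\Pi=\sum_h\ \prod_{u\in V(R)}\mu(h_u)\prod_{v\in V(P)}\phi_v(h_v)\prod_{e\in E(P)}W_e,$$
*where, for an edge $e=uv$ between faces $f$ and $f'$,*
$$W_e=\frac{[h_f=h_{f'}]}{\mu(h_f)}+\frac{w\,[h_u=h_v]}{\mu(h_u)}.$$

*Proof.* Expand the last product, and let $A$ be the set of edges at which the second term is chosen. Then $h$ must be constant on each region $Q$ of the plane graph $(V(P),A)$.

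If $Q$ is a component, the exponent of $\mu(h_Q)$ is its number of vertices minus its number of edges. By Euler's formula this is $2-\deg Q$. The same holds for faces, by duality.

Now sum from the leaves of the region tree, as in (3). A face contributes $1$, also when its parent is in a leaf state. A component $C$ contributes $q-j$ from the even heights and $\prod_{v\in C}\phi_v(B)$ from the leaf for $B$. ∎

Only heights up to $|V(R)|$ occur. If the path is longer, we cut it at a larger even height, so that $\Gamma$ has polynomial size.

Let $\mathbf A$ be the adjacency matrix between face states and vertex states. The largest eigenvalue of $\mathbf A\mathbf A^{\mathsf T}$ is at most $j+\beta(q-j)$, and it equals $j$ if $q=j$. We claim that
$$\|\mathbf A\mathbf A^{\mathsf T}\|\le b. \tag{7}$$
If $q$ is a positive integer, then $j\le q$, and the eigenvalue is at most $\min(q,j+4)\le b$.

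Otherwise, it suffices to show that $\beta(z)\le1+\beta(z-1)$ for all $z$. This is clear if $\beta(z-1)\ge3$. In the remaining cases $z$ is $2$, $3$ or $(5\pm\sqrt5)/2$, and equality holds. The last two values have $r=10$.

### 6.2 Treewidth

Assign each vertex or face weight to an incident edge, and include in each edge weight the adjacency constraints at its four corners. Double every edge. The new edge only forces the new digon to have the same state as the face on its other side.

Apply Lemma 5.1. For a part $X$, store a table indexed by the states of the vertices and faces on $\partial X$. An entry is the product of the weights of the edges in $X$, summed over the states of all vertices and faces that are incident only with $X$. It vanishes unless its index is a homomorphism from $\partial X$ to $\Gamma$.

To merge $X$ and $Y$, enumerate the homomorphisms $\Theta\to\Gamma$. For each one, add the product of the two corresponding entries to the corresponding entry for $X\cup Y$.

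By Lemma 5.1, the bipartite graph $\Theta$ has at most $2(\mathrm{tw}+1)+2$ edges. It has at most two components, so it decomposes into $O(1)$ trails. The number of walks of length $\ell$ in $\Gamma$ is at most $|V(\Gamma)|\,b^{\ell/2}$ by (7). We can therefore enumerate the homomorphisms in time $b^{\mathrm{tw}}n^{O(1)}$.

This proves Item 1 for $q\ne0$. The algorithm takes time $(s+4)^{\mathrm{tw}}n^{O(1)}$ uniformly over the points with $q\neq0$ and polynomial bit length. Interpolation thus gives the whole Tutte polynomial within this time. In particular it handles $x=1$, where $b=s+4$.

### 6.3 Cutwidth at $x=0$

Here $q+w=0$. Fix the states of the two faces at an edge $e=uv$, and view $W_e$ as a matrix in $(h_u,h_v)$ over their common neighbours in $\Gamma$.

Suppose that both faces have state $h$. By (2), the values of $\mu$ on the neighbours of $h$ sum to $q\mu(h)$. So $W_e$ maps the vector $\mu$ to the constant vector $q+w=0$, and $W_e$ is singular.

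Subdivide $e$ by a new vertex $p_e$, and factor $W_e$ into weights for the two halves. By singularity, we can arrange that both weights vanish whenever the two faces have equal states $h$ and $p_e$ takes one designated neighbour of $h$. The matrix that counts the remaining states of $p_e$, given the two face states, is $\mathbf A\mathbf A^{\mathsf T}-I$. It is symmetric and non-negative, so its norm is at most $b-1$.

The subdivided graph has a path decomposition in which every bag holds one original vertex and at most $\mathrm{ctw}$ new vertices. For each original vertex, take one bag for the cut just before it and one for the cut just after it. Run the algorithm of Section 6.2 on this decomposition.

Each border $\Theta$ contains at most one original vertex, of degree at most $4$. Every digon on $\Theta$ is adjacent in $\Theta$ to that vertex. So all but at most four of the vertices $p_e$ on $\Theta$ have just two border corners, one on each side of $e$. At such a vertex, one half of $e$ lies in $X$ or $Y$ together with its double. The corresponding table vanishes on the excluded state.

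After removing $O(1)$ vertices and faces, $\Theta$ therefore consists of $O(1)$ paths from face to face. Their states are counted by powers of $\mathbf A\mathbf A^{\mathsf T}-I$, with exponents summing to at most $\mathrm{ctw}$. Each merge takes time $(b-1)^{\mathrm{ctw}}n^{O(1)}$. This completes the proof of Theorem 1.1. ∎

## 7 Conclusion

For every fixed number of apices and every algebraic point, the bases for treewidth, pathwidth and cutwidth of the planar part are now determined under SETH. On the line $y=1$, the optimal treewidth base is $4$ on every proper minor-closed class that contains the planar graphs.

The main remaining question is whether forests can be counted in time $4^{\mathrm{tw}}n^{O(1)}$ on all graphs. Our method needs joins in which few vertices are shared by all three sides. A general join is a product in an exterior algebra on about $2\,\mathrm{tw}$ generators. Włodarczyk's algorithm for such products [20], applied to (5), gives $2^{\omega\,\mathrm{tw}+o(\mathrm{tw})}n^{O(1)}$, where $\omega$ is the matrix multiplication exponent. This has base $4$ only if $\omega=2$.

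It would also be interesting to find the optimal bases for $y\ne1$ on other minor-closed classes. Our height model relies on planarity and does not apply directly to handles or vortices.
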